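# Optimal Kodaira–Bombieri bounds for stable surface pairs of every index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a KSBA stable surface pair with rational boundary and Cartier index $I\ge2$. We prove that $mI(K_X+\Delta)$ is base-point-free for $m\ge2$ and very ample for $m\ge4$, and that it is very ample for $m\ge3$ when $I$ is odd. These bounds are optimal for every $I\geq 2$. Together with the index one theorems of Liu and Rollenske, this determines the optimal bounds in every index. We also obtain optimal bounds for semi-log-canonical Fano and Calabi–Yau surfaces.

## 1. Introduction

We work over $\mathbb C$. An *slc surface pair* $(X,\Delta)$ is a connected projective semi-log-canonical pair of dimension two, with $\Delta$ an effective $\mathbb Q$-divisor. It is *stable* if $K_X+\Delta$ is ample. Its *index* is the least $I>0$ such that $I\Delta$ is integral and $I(K_X+\Delta)$ is Cartier.

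Kodaira and Bombieri [Bo] showed that on the canonical model of a surface of general type, $mK$ is free for $m\ge4$ and very ample for $m\ge5$. Both bounds are sharp. We consider the same problem for stable pairs. Let $b(I)$, respectively $v(I)$, be the least $m_0$ such that $mI(K_X+\Delta)$ is free, respectively very ample, for all $m\ge m_0$ and all stable surface pairs of index $I$.

### Previous results

* For reduced $\Delta$, Liu and Rollenske [LR14] proved freeness for $m\ge4$ and very ampleness for $m\ge8$. For $I\ge2$ their bounds are $3$ and $6$.
* For rational $\Delta$ and $I\ge2$, Fujino [Fu17, Cor. 1.4] proved freeness for $m\ge3$ and very ampleness for $m=9$.
* For reduced $\Delta$, Liu and Rollenske [LR26] recently proved very ampleness for $m\ge5$. They also showed that, for $\Delta=0$ and $I\ge2$, any base point of $|2IK_X|$ is a smooth point of $X$.

Index one forces $\Delta$ to be reduced, so $b(1)=4$ and $v(1)=5$. We determine all the other values.

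### New results

**Theorem A.** *Let $(X,\Delta)$ be a stable surface pair of index $I\ge2$, and let $H=I(K_X+\Delta)$.*

1. *$mH$ is base-point-free for $m\ge2$.*
2. *$mH$ is very ample for $m\ge4$, and $|3H|$ embeds the complement of a finite set.*
3. *$3H$ is very ample in each of the following cases: $I$ is odd; $\Delta$ is reduced (possibly zero) and $I\ge3$; every irreducible component of $X$ is $S_2$.*

*The optimal constants are as follows.*

| | $I=1$ (known) | $I$ even | $I\ge3$ odd |
|---|:-:|:-:|:-:|
| $b(I)$ | 4 | **2** | **2** |
| $v(I)$ | 5 | **4** | **3** |

For reduced boundary, the bound $5$ of [LR26] thus drops to $4$ for $I=2$ and to $3$ for $I\ge3$. For $I=2$ and $I=3$ these values are attained with $\Delta=0$. For $I\geq4$ our extremal examples have fractional boundary, and we do not claim optimality within the subclass of reduced boundaries.

Most of Theorem A follows from a more general statement. Let $X_i$ be the irreducible components of $X$, let $S_i$ be their normalisations, and let $D_i\subset S_i$ be the conductor divisor of $X$ on $S_i$. For an ample Cartier divisor $H$, put
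$$d_i=H^2\cdot X_i,\qquad \varepsilon_i=d_i-(K_{S_i}+D_i)\cdot H\in\mathbb Z .$$

**Theorem B.** *Let $(X,\Delta)$ be an slc surface pair and $H$ an ample Cartier divisor such that $H-2(K_X+\Delta)$ is nef. Then $mH$ is free for $m\ge2$ and very ample for $m\ge4$, and $|3H|$ embeds the complement of a finite set. If $3H$ is not very ample, then some component $X_i$ is not $S_2$ and has $\varepsilon_i=1$.*

**Corollary C.** *Let $(X,\Delta)$ be an slc surface pair.*

1. *If $-(K_X+\Delta)$ is ample, then $3H$ is very ample for every ample Cartier divisor $H$.*
2. *If $K_X+\Delta\equiv0$, then $4H$ is very ample for every ample Cartier divisor $H$.*
3. *If $(X,\Delta)$ is stable of index $I\ge2$ and $\Delta$ is reduced, then its log canonical ring is generated in degrees at most $5I+1$.*

The constants in (1) and (2) are optimal. Previously, $-6I(K_X+\Delta)$ was known to be very ample in case (1) [Fu17, Cor. 1.5], and the bound in (3) was $9I+1$ [LR14].

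### Method and credit

We follow the approach by which Coughlan, Franciosi, Pardini and Rollenske [CFPR] classify 2-Gorenstein stable surfaces with $K^2=1$ and $\chi=3$. They find a canonical section that vanishes on no component and lift information from its zero curve. They control the remaining cases by integrality on each component and by comparing a component with its $S_2$-fication.

We apply this to $H$ on an arbitrary slc surface. It turns out that the only obstruction to very ampleness of $3H$ is a non-$S_2$ component of the kind they discovered. Their surfaces of type DE realise this obstruction.

Separating points on curves of a free pluricanonical system goes back to [CFHR], and to [LR14, LR26] for stable surfaces. Lemma 3.2 is a version of the "hat transform" of [LR14, Appendix], and inequality (5.2) is a version of [LR14, Lemma 40]. For klt surfaces, Kawamata [Ka] studied freeness of $|2H|$ by restriction to a member of $|H|$ and a parity argument. The main new steps are the genus bounds in Propositions 4.1 and 5.1, and the analysis of odd index in Section 6.

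## 2. Notation and tools

Until Section 7, $(X,\Delta)$ and $H$ are as in Theorem B. We write $H$ also for its pullbacks, and *degree* means degree with respect to $H$. On normal surfaces we use Mumford's intersection product. The hypothesis gives
$$\varepsilon_i\ge d_i/2>0. \tag{2.1}$$

Let $\pi\colon\bar X=\bigsqcup S_i\to X$ be the normalisation, $\bar D=\sum D_i$ the conductor, and $\bar\Delta$ the strict transform of $\Delta$. On the normalisation $\bar D^\nu$ we have the gluing involution $\tau$ and the different $\delta=\operatorname{Diff}_{\bar D^\nu}(\bar\Delta)$. The *strata* of $(X,\Delta)$ are the $X_i$ and the images of the lc centres of $(\bar X,\bar D+\bar\Delta)$. Since $X$ is connected and $S_2$, it is connected in codimension one.

A *curve* is a nonempty projective Cohen–Macaulay scheme $B$ of pure dimension one, and $p_a(B)=1-\chi(\mathcal O_B)$.

We use the following published results.

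**(R1)** [Fu14, Thms. 1.7, 1.11, 1.13, Cor. 3.5]. Let $L$ be Cartier with $L-(K_X+\Delta)$ ample, and let $W$ be a stratum. Then $H^j(X,L)=H^j(X,\mathcal I_W(L))=0$ for $j>0$. Hence $H^0(X,L)\to H^0(W,L)$ is onto and $H^1(W,L)=0$. This applies to $L=mH$ for all $m\ge1$. Strata are seminormal, and minimal strata are normal.

**(R2)** [CFHR, Thm. 1.1]. A line bundle $L$ on a curve $C$ is free if $\deg L|_B\ge2p_a(B)$ for every subcurve $B\subseteq C$. It is very ample if all these inequalities are strict.

**(R3)** [Ka, Thm. 3.1]. If $(X,\Delta)$ is a projective klt surface, $L$ is nef and Cartier, and $L-(K_X+\Delta)$ is nef and big, then $H^0(X,L)\neq0$.

**(R4)** [Ko, §§5.1–5.2, in particular Prop. 5.8 and Thm. 5.13]. The surface $X$ is the quotient of $\bar X$ by the equivalence relation generated by $\tau$, and $\delta$ is $\tau$-invariant. Conversely, an lc surface pair $(\bar X,\bar D+\bar\Delta)$ with ample log canonical divisor, together with a generically free involution of $\bar D^\nu$ preserving $\delta$, glues to a stable pair.

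If $k\Delta$ is integral, a local section of $k(K_{\bar X}+\bar D+\bar\Delta)$ descends to $X$ if and only if its residue $r$ on $\bar D^\nu$ satisfies $\tau^*r=(-1)^kr$. In particular, functions vanishing on $\bar D$ descend.

### A parity formula

Let $Z$ be a nonempty reduced union of components of $X$. For $X_i\subseteq Z$, let $D_i^Z\le D_i$ be the part of the conductor that is glued to a component of $Z$, possibly to $X_i$ itself. Put
$$e(Z)=\sum_{X_i\subseteq Z}\bigl(d_i-(K_{S_i}+D_i^Z)H\bigr)=\sum_{X_i\subseteq Z}\bigl(\varepsilon_i+(D_i-D_i^Z)H\bigr). \tag{2.2}$$
The cokernel of $\mathcal O_Z\to\bigoplus\pi_*\mathcal O_{S_i}$ has generic length one along the double curve of $Z$, and finite support elsewhere. That double curve has degree $\frac12\sum D_i^ZH$. So Riemann–Roch on the $S_i$ gives
$$\chi(Z,nH)=\chi(\mathcal O_Z)+\frac{n(n-1)}2\,H^2\cdot Z+\frac n2\,e(Z). \tag{2.3}$$
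Taking $n=1$ and using (2.1), we see that **$e(Z)$ is a positive even integer**.

## 3. Curves on $X$

**Lemma 3.1.** *There is a section $s_0\in H^0(X,H)$ that does not vanish identically on any stratum.*

*Proof.* There are finitely many strata. By (R1), it suffices to show that $H^0(W,H)\ne0$ for each minimal stratum $W$.

This is clear if $W$ is a point. If $W$ is a surface, then $W=X$ and $(X,\Delta)$ is klt, so (R3) applies.

Otherwise $W$ is a smooth curve, say of genus $g$. Choose a component $\bar W$ of $\lfloor\bar D+\bar\Delta\rfloor$ mapping onto $W$, with degree $k$. The Hurwitz formula and adjunction give
$$k(2g-2)\le 2g(\bar W^\nu)-2\le\pi^*(K_X+\Delta)\cdot\bar W\le\tfrac k2\,HW .$$
Thus $HW\ge\max(1,4g-4)\ge g$, and $\chi(W,H)>0$. ∎

From now on we fix the curve $C=\{s_0=0\}$.

Take the minimal resolution of $\bar X$. The crepant boundary on it is effective and lc, so the strict transform of $\bar D$ is nodal. Blow up its nodes. We obtain a morphism $f\colon Y=\bigsqcup Y_i\to X$ with $Y$ smooth, on which the strict transform $D_Y$ of $\bar D$ is isomorphic to $\bar D^\nu$.

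Put $K'=K_Y+D_Y$, and define $\Theta$ by $K'+\Theta=f^*(K_X+\Delta)$. Then
$$K'+\Theta+N\equiv\tfrac12H\qquad\text{with $N$ nef.} \tag{3.1}$$
The coefficients of $\Theta$ lie in $[0,1]$, and every component with coefficient $1$ maps onto a stratum.

Every $f$-exceptional curve $E$ satisfies
$$K'E\ge0. \tag{3.2}$$
Indeed, either $K_YE\ge0$, or $E$ comes from a blown-up node and $K'E=1$.

**Lemma 3.2.** *Let $M\subset X$ be an effective Cartier divisor containing no component of the non-normal locus, and let $B\subseteq M$ be a subcurve. Let $F$ be the largest divisor on $Y$ with $\mathcal I_B\mathcal O_Y\subseteq\mathcal O_Y(-F)$. Then:*

1. *$0\le F\le f^*M$, and the non-exceptional part of $F$ is the strict transform of $B$;*
2. *$FE\le0$ for every exceptional curve $E$;*
3. *$2p_a(B)-2\le(K'+F)F$.*

*Proof.* Part (1) is clear. For $x\in X$, let $h$ be a general linear combination of generators of $\mathcal I_{B,x}$. Then $h$ generates $\mathcal O_Y(-F)$ at the generic point of every exceptional curve over $x$. This proves (2).

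For (3), glue $Y$ along $D_Y$ by $\tau$. This pushout exists by [Fe, Thm. 5.4], and it factors $f$ as
$$Y\xrightarrow{\ \nu\ }X^s\xrightarrow{\ \rho\ }X .$$
Functions on $X^s$ are the functions on $Y$ whose restriction to $D_Y$ is $\tau$-invariant. The proper map $\rho$ is an isomorphism outside finitely many points of $X$. Since $X$ is $S_2$, we have $\rho_*\mathcal O_{X^s}=\mathcal O_X$.

Let $\mathcal J=\mathcal O_{X^s}\cap\nu_*\mathcal O_Y(-F)$. The ideal $\rho_*\mathcal J$ contains $\mathcal I_B$ and agrees with it outside a finite set. As $B$ has no embedded points, $\rho_*\mathcal J=\mathcal I_B$.

Over a neighbourhood of $x$, consider $h\colon\mathcal O_{X^s}\to\mathcal J$. The support of its cokernel meets $\rho^{-1}(x)$ in a finite set. The fibres of $\rho$ have dimension at most one, so $(R^1\rho_*\mathcal O_{X^s})_x\to(R^1\rho_*\mathcal J)_x$ is onto. The Leray spectral sequence now gives
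$$\chi(\mathcal O_{X^s}/\mathcal J)=\chi(\mathcal O_B)-h^0(R^1\rho_*\mathcal O_{X^s})+h^0(R^1\rho_*\mathcal J)\le\chi(\mathcal O_B).$$

The inclusion $\mathcal O_{X^s}/\mathcal J\subseteq\nu_*\mathcal O_F$ has cokernel $\mathcal O_{D_Y}/(\mathcal O_{D_Y}^{\tau}+\mathcal O_{D_Y}(-F))$. At a free $\tau$-orbit where $F|_{D_Y}$ has multiplicities $m,m'$, this has length $\min(m,m')$. At a fixed point of multiplicity $m$, it has length $\lfloor m/2\rfloor$. So the total length is at most $\frac12D_YF$, and
$$-2\chi(\mathcal O_B)\le-2\chi(\mathcal O_F)+D_YF=(K'+F)F.\qquad∎$$

## 4. Subcurves of $C$, and freeness

**Proposition 4.1.** *Every subcurve $B\subseteq C$ satisfies $p_a(B)\le HB$.*

*Proof.* Take $F$ as in Lemma 3.2, with $M=C$. It suffices to prove $(K'+F)F<2HF$ on each $Y_i$ where $F\ne0$. Summing then gives $2p_a(B)-2<2HB$, which is the claim.

Fix such a $Y_i$ and restrict all divisors to it. Write $C_Y=f^*C$, $d=d_i$ and $a=HF$, so that $0\le a\le d$. Let $T$ be the part of $\Theta$ supported on $C_Y$. Since $C$ contains no stratum, the coefficients of $T$ are less than $1$, and $C_Y$ has no component in $D_Y$. By (3.1),
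$$(K'+F)F\le\tfrac12a+F(F-T).$$
So we must prove
$$F(F-T)<\tfrac32a. \tag{4.1}$$

*The divisor $A=\frac32H-T$ is nef and big.* We have
$$A\equiv\tfrac12H+(C_Y-T)\equiv H+K'+N+(\Theta-T).$$
Since $C_Y-T\ge0$, the first expression shows that $A$ is big. It also shows that $A\Gamma\ge0$ for every irreducible curve $\Gamma$ with $\Gamma\not\subset C_Y$ or $\Gamma^2\ge0$.

Suppose $\Gamma\subset C_Y$ and $\Gamma^2<0$. The second expression gives $A\Gamma\ge(H+K')\Gamma$. If $\Gamma$ is exceptional, this is nonnegative by (3.2). Otherwise $H\Gamma\ge1$ and $K'\Gamma\ge K_Y\Gamma\ge-1$, so again $A\Gamma\ge0$.

*Case 1: $AH<2a$.* The Hodge index theorem gives $F^2\le a^2/d\le a$. Nefness gives $AF\le AC_Y<2a$. Therefore
$$F(F-T)=F^2+AF-\tfrac32a<\tfrac32a .$$

*Case 2: $AH\ge2a$.* Let $T_1$ be the part of $T$ supported on $F$, and put $P=F-T_1$. Then $P$ is effective and has the same support as $F$. The divisor $T-T_1$ has no component in this support, so
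$$F(F-T)\le FP=P^2+T_1P\le P^2+TP\le\tfrac32a+P^2-AP .$$
It remains to show that $P^2<AP$.

If $AP=0$, then $P^2<0$ by the Hodge index theorem. So we may assume $AP>0$ and $P^2>0$. Write $A=\alpha P+A_0$ and $H=\beta P+H_0$ with $A_0,H_0\in P^\perp$. Here $\alpha,\beta\geq0$, and the intersection form is negative definite on $P^\perp$.

From $A^2>0$ and $H^2>0$ we get $-A_0^2<\alpha^2P^2$ and $-H_0^2<\beta^2P^2$. By Cauchy–Schwarz, $A_0H_0<\alpha\beta P^2$, and so $AH<2\alpha\beta P^2$. Multiplying by $P^2$ gives
$$P^2\,(AH)<2(AP)(HP)\le2a\,(AP)\le(AH)(AP).$$
Hence $P^2<AP$, and (4.1) follows. ∎

**Corollary 4.2.** *The divisor $mH$ is free for $m\ge2$. For $m\ge3$, it separates every length two subscheme $\xi\subset X$ that meets $C$.*

*Proof.* By Proposition 4.1 and (R2), $mH|_C$ is free for $m\ge2$ and very ample for $m\ge3$. Its sections lift to $X$ because $H^1(X,(m-1)H)=0$. Outside $C$, the section $s_0^m$ generates $mH$. This proves freeness, and also separation when $\xi\subset C$.

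Suppose $\xi\cap C$ has length one and $m\geq3$. Choose $t\in H^0((m-1)H)$ and $t'\in H^0(mH)$ vanishing at no point of $\xi$. Then $s_0t$ and $t'$ have linearly independent restrictions to $\xi$. ∎

## 5. Curves in $|2H|$, and the proof of Theorem B

Call a curve $C'\in|2H|$ *good* if it satisfies two conditions:

* it has no component in common with $C$, with $\Delta$, or with the non-normal locus;
* every non-exceptional component of $f^*C'$ is nef.

**Proposition 5.1.** *Let $C'$ be good, and let $B\subseteq C'$ be a subcurve of degree $a$ with $3a\le2p_a(B)$. Then $B$ lies on a single component $Z=X_i$. This component has $\varepsilon_i=1$ and fails to be $S_2$ at some point of $B$. Moreover, one of the following holds.*

* (i) *$(a,p_a(B))=(4,6)$ and $d_i=2$.*
* (ii) *$(a,p_a(B))=(2,3)$, the divisor $D_i-D_i^Z$ has degree one, and $K_{S_i}+D_i^Z+\bar B\sim H$, where $\bar B$ is the strict transform of $B$ on $S_i$.*

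*In particular, every subcurve $B\subseteq C'$ satisfies $4HB\ge2p_a(B)+1$.*

*Proof.* **Step 1: a first bound.** Take $F$ as in Lemma 3.2 with $M=C'$, and put $R=f^*C'-F\ge0$. The divisor $R$ is nef: it is nonnegative on exceptional curves by Lemma 3.2(2), and its other components are nef.

Let $\tilde B$ be the non-exceptional part of $F$, and let $\Theta_F$ be the part of $\Theta$ supported on $F$. Then $G=F-\tilde B-\Theta_F$ is effective and exceptional. On each $Y_i$, with $a_i=HF|_{Y_i}$, formula (3.1) gives
$$(K'+F)F=\tfrac52a_i-NF-(\Theta-\Theta_F)F-R\tilde B-RG. \tag{5.1}$$
All four subtracted terms are nonnegative. Hence
$$2p_a(B)-2\le\tfrac52a. \tag{5.2}$$
Together with $3a\le2p_a(B)$, this leaves only $(a,p_a(B))=(1,2)$, $(2,3)$ or $(4,6)$.

**Step 2: the case $(4,6)$.** Equality holds in (5.2), so the four terms in (5.1) vanish on every $Y_i$. Work on a $Y_i$ with $a_i>0$. We claim that $R=0$ there.

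Suppose not, and let $\Gamma$ be a component of $\tilde B$. The nonzero nef classes $R$ and $\Gamma$ are orthogonal, so they are proportional. Hence $\Gamma^2=0$ and $\Gamma(F-\Theta_F)=\Gamma(\tilde B+G)=0$. We also have $N\Gamma=(\Theta-\Theta_F)\Gamma=0$. Therefore
$$\Theta\Gamma=F\Gamma=2H\Gamma ,$$
and (3.1) gives $K'\Gamma=-\frac32H\Gamma$. This is a negative integer divisible by $3$. But $K'\Gamma\ge K_Y\Gamma\ge-2$, a contradiction.

So $F=f^*C'$ on $Y_i$, and $a_i=2d_i$. Equation (5.1) now reads $6d_i-2\varepsilon_i=5d_i$, whence $a_i=4\varepsilon_i$. Since $a=4$, there is exactly one such $i$, and it has $\varepsilon_i=1$ and $d_i=2$.

The curve $B$ has the same support as the Cartier divisor $C'\cap X_i$ on $X_i$, and agrees with it generically. If $X_i$ were $S_2$ along $B$, the two would be equal. Then (2.3) with $n=-2$ would give $p_a(B)=7-e(X_i)\le5$, which is false. This proves the assertions in case (i).

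**Step 3: the cases $(1,2)$ and $(2,3)$.** Here $\chi(B,H)=0$ and $s_0|_B\neq0$, so $H^1(B,H)\ne0$. Since $H^1(X,H)=0$, we get $H^2(X,\mathcal I_B(H))\ne0$. Serre duality gives a nonzero map
$$\sigma\colon\mathcal I_B(H)\to\omega_X .$$
Let $Z$ be the union of the components on which $\sigma$ is generically nonzero. Since $\omega_X$ is torsion-free, $\sigma$ induces a map
$$\sigma_Z\colon(\mathcal I_B\mathcal O_Z)(H)\to\mathcal Hom(\mathcal O_Z,\omega_X)=\omega_Z .$$
For each $X_i\subseteq Z$, this map defines an effective Weil divisor
$$V_i\sim K_{S_i}+D_i^Z+\bar B_i-H$$
on $S_i$, where $\bar B_i$ is the strict transform of $B$. Taking degrees,
$$a\ \ge\sum_{X_i\subseteq Z}a_i\ =\ e(Z)+\sum HV_i\ \ge\ 2 .$$
This excludes $(1,2)$. In the case $(2,3)$, it shows that $B\subset Z$, that $e(Z)=2$, and that all $V_i$ vanish. So $\sigma_Z$ is an isomorphism in codimension one.

Suppose $Z$ is $S_2$ along $B$. Near $B$, the source and target of $\sigma_Z$ are then $S_2$, so $\mathcal I_{B/Z}(H)\cong\omega_Z$ there. Using $\mathcal End(\omega_Z)=\mathcal O_Z$ near $B$, we find
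$$\omega_B=\mathcal Ext^1_Z(\mathcal O_B,\omega_Z)=\mathcal Hom(\mathcal I_{B/Z},\omega_Z)/\omega_Z\cong\mathcal O_B(H).$$
This gives $2p_a(B)-2=2$, a contradiction.

So $Z$ fails to be $S_2$ at some point of $B$. In particular $Z\neq X$, and so some $D_i-D_i^Z$ is nonzero. Now $e(Z)=2$ and (2.2) force $Z=X_i$ to be irreducible, with $\varepsilon_i=1$ and $(D_i-D_i^Z)H=1$. Finally, $V_i=0$ gives the linear equivalence in (ii). ∎

**Proof of Theorem B.** Freeness is Corollary 4.2. Let $\psi$ be the finite morphism defined by $|2H|$. Let $m\ge3$, and suppose that $mH$ does not separate a length two subscheme $\xi$.

By Corollary 4.2, $\xi$ is disjoint from $C$. Multiplication by $s_0^{m-2}$ then shows that $2H$ does not separate $\xi$. So $\psi$ maps $\xi$ to a reduced point $o$.

Let $C'$ be the pullback of a very general hyperplane through $o$. It contains $\xi$. Since $\psi$ is finite, containing a given irreducible curve of $X$ is a proper linear condition on such hyperplanes. Since $Y$ has only countably many curves of negative self-intersection, $C'$ is good.

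Sections of $mH|_{C'}$ lift to $X$, because $H^1(X,(m-2)H)=0$. So $mH|_{C'}$ is not very ample. By (R2) and Proposition 5.1, we must have $m=3$, and $C'$ contains a subcurve $B$ as in that proposition.

Let $\Sigma$ be the finite set of non-$S_2$ points of the components with $\varepsilon_i=1$. We have shown that the very general $C'$ meets $\Sigma$. So $\Sigma\neq\emptyset$ and $o\in\psi(\Sigma)$. Thus $\xi$ is supported in the finite set $\psi^{-1}\psi(\Sigma)$. ∎

## 6. The bounds in Theorem A

Let $H=I(K_X+\Delta)$ with $I\ge2$. Theorem B applies. It gives (1), (2), and the case of (3) in which all components are $S_2$.

If $\Delta$ is reduced and $I\geq3$, then $d_i/I$ is the intersection number of a Cartier divisor with an integral Weil divisor on $S_i$. So $d_i\ge I\geq3$, and $\varepsilon_i\ge2$ by (2.1). Hence $3H$ is very ample. The remaining case is the following.

**Proposition 6.1.** *If $I\ge3$ is odd, then $3H$ is very ample.*

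*Proof.* Suppose not. By the proof of Theorem B, there are $B\subseteq C'$ and $Z=X_i$ as in Proposition 5.1. Write $S=S_i$ and $\Delta_S=\bar\Delta|_S$.

Since $\varepsilon_i=1$, we have $d_i-1+H\Delta_S=d_i/I$. Thus $d_i=1$, and $\Delta_S=\frac1I\Lambda$ for an irreducible curve $\Lambda$ of degree one. In particular we are in case (ii).

Write $D_i=Q+\Gamma$, where $Q=D_i^Z$ and $\Gamma$ is irreducible of degree one. The divisors $\bar B\le C'|_S$ both have degree two, so $\bar B\sim2H$. Therefore
$$K_S+Q\sim-H. \tag{6.1}$$

**Step 1: two points of $\Gamma$ are identified in $X$.** Let $S\to\tilde Z\to Z$ be the factorisation through the $S_2$-fication. Functions on $\tilde Z$ are the functions on $S$ that are $\tau$-invariant on $Q^\nu$. Let $\tilde\Gamma\subset\tilde Z$ and $W\subset Z$ be the reduced images of $\Gamma$.

A function on $\tilde Z$ vanishing on $\tilde\Gamma$, extended by zero on the other components, descends to $X$ by (R4). Hence $\mathcal O_{\tilde\Gamma}/\mathcal O_W\cong\mathcal O_{\tilde Z}/\mathcal O_Z\ne0$, and so $p_a(\tilde\Gamma)<p_a(W)$.

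The curve $W$ is a stratum of degree one. By (R1) and Lemma 3.1, $2-p_a(W)=h^0(W,H)\ge1$. It follows that $\Gamma\cong\tilde\Gamma\cong\mathbb P^1$ and that the seminormal curve $W$ has exactly one node. Let $p_1,p_2\in\Gamma$ be the preimages of the node. Then
$$p_1\text{ and }p_2\text{ have distinct images in }\tilde Z. \tag{6.2}$$

We claim that $\delta$ has coefficient $1$ at $p_1$ and $p_2$. Suppose its coefficient at $p_1$ is less than $1$. The same then holds at $\tau(p_1)$, which lies over another component of $\bar X$. By inversion of adjunction, the pair is plt at both points, so $\bar D$ is smooth there. By (R4), these two points form a whole fibre of $\pi$. But that fibre also contains $p_2$, a contradiction. The same argument applies to $p_2$.

Since $\deg\delta|_\Gamma=2+1/I$, every other point of $\Gamma$ has coefficient at most $1/I<1/2$. Hence
$$\Gamma\smallsetminus\{p_1,p_2\}\text{ meets neither }Q\text{ nor }\operatorname{Sing}S. \tag{6.3}$$

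**Step 2: the case $Q\neq0$.** The pullback $C_S$ of $C$ to $S$ is a Cartier divisor of degree one, so it is integral. By (6.1), $2p_a(C_S)-2=-HQ<0$. So $HQ=2$, and $C_S$ is a smooth rational curve of self-intersection one in the smooth locus of $S$. Such a curve defines a birational morphism to $\mathbb P^2$. As $H$ is ample, $(S,H)\cong(\mathbb P^2,\mathcal O(1))$.

By log canonicity and (6.3), the reduced conic $Q$ meets the line $\Gamma$ transversally at $p_1$ and $p_2$. We have $\Delta_SQ=2/I<1$. So the points of $Q^\nu$ where $\delta$ has coefficient $1$ are $p_1$, $p_2$ and, if $Q$ is singular, the two points over its node. The involution $\tau|_{Q^\nu}$ permutes these points.

Suppose $Q$ is a pair of lines. A curve glued to itself has even degree, so $\tau$ exchanges the two lines. Then either $\tau(p_1)=p_2$, or both $\tau(p_1)$ and $\tau(p_2)$ lie over the node. Both possibilities contradict (6.2).

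Suppose $Q$ is smooth. Then (6.2) forces $\tau(p_1)=p_1$. Choose a local coordinate $t$ on $Q$ at $p_1$ with $\tau^*t=-t$. A local generator of $\mathcal O_X(I(K_X+\Delta))$ has residue $\varphi(t)(dt/t)^{\otimes I}$ with $\varphi(0)\ne0$. This is not anti-invariant, which contradicts (R4) because $I$ is odd.

**Step 3: the case $Q=0$.** Now $K_S\sim-H$ is Cartier. Since $\Gamma$ is smooth, the classification of lc germs with reduced boundary [KM, Thm. 4.15] shows that $(S,\Gamma)$ is either plt or of dihedral type at $p_j$.

In the dihedral case, $p_j$ is an lc centre of $(S,\Gamma)$, so $p_j\notin\Lambda$. Then $I(K_S+\Gamma)$ is Cartier at $p_j$. But the crepant boundary on the minimal resolution has two coefficients equal to $\frac12$. This is impossible for odd $I$.

So $(S,\Gamma)$ is plt at $p_j$, and $p_j$ is a Gorenstein cyclic quotient point. It has type $A_{n_j-1}$ for some $n_j\ge1$, where $n_j=1$ means a smooth point. By (6.3),
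$$\operatorname{Diff}_\Gamma(0)=\sum_{j}(1-1/n_j)\,p_j .$$
Since $\delta$ has coefficient $1$ at $p_j$, the curve $\Lambda$ passes through both points.

Put $u=1/n_1+1/n_2>0$. Adjunction gives $(K_S+\Gamma)\Gamma=-u$, so $\Gamma^2=1-u$. From $H\sim I(K_S+\Gamma)+\Lambda$ we get $\Lambda-H\sim I(H-\Gamma)$. Squaring gives
$$\Lambda^2=1-I^2u .$$

On the other hand, let $\Lambda_0$ be the strict transform of $\Lambda$ on the minimal resolution of $S$. Its canonical degree is at most $K_S\Lambda=-1$, so $\Lambda_0^2\ge-1$. The inverse Cartan matrix of $A_{n-1}$ has positive entries, with diagonal entries $k(n-k)/n\ge1-1/n$. So $p_j$ contributes at least $1-1/n_j$ to $\Lambda^2-\Lambda_0^2$, and all other contributions are nonnegative. Hence
$$\Lambda^2\ge1-u .$$
This contradicts $I>1$. ∎

## 7. Sharpness, and the proof of Corollary C

**Example 7.1: $b(I)\ge2$ and $v(I)\ge3$ for every $I\geq2$.** Let $X$ be a smooth del Pezzo surface of degree one. Take distinct smooth curves $E_1,E_2\in|-K_X|$, and put $\Delta=E_1+\frac1IE_2$. This pair is stable of index $I$, and $H\sim-K_X$. The system $|H|$ has a base point, and $|2H|$ defines a double cover of a quadric cone.

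**Example 7.2: $v(I)\ge4$ for every even $I$.** On $S_1=\mathbb P^2$, put $q=z^2-xy$ and
$$Q=\{q=0\},\qquad\Gamma=\{z=0\},\qquad\Lambda_1=\{x+y=0\}.$$
Then $Q\cap\Gamma$ consists of $p_1=(1:0:0)$ and $p_2=(0:1:0)$. Let $S_2$ be a smooth del Pezzo surface of degree one, with a nodal curve $E$ and a smooth curve $\Lambda_2$ in $|-K_{S_2}|$. On $\bar X=S_1\sqcup S_2$, put
$$\bar D=Q+\Gamma+E,\qquad\bar\Delta=\tfrac1I(\Lambda_1+\Lambda_2).$$

Let $\tau$ act on $Q$ by $z\mapsto-z$. Let it identify $\Gamma$ with $E^\nu$, sending $p_1,p_2$ to the two points over the node and $\Gamma\cap\Lambda_1$ to $E\cap\Lambda_2$. The pair is lc, its log canonical divisor is ample, and $\tau$ preserves the different. By (R4) we obtain a stable pair $(X,\frac1I\Lambda)$, in which $p_1$ and $p_2$ have the same image $p$.

The curve $\Lambda$ is Cartier, because it meets the singular locus only at normal crossing points, with one transversal branch on each sheet. We have $K_{\bar X}+\bar D\sim0$, and generators of this line bundle have residues of the form $c\,dt/t$ on $Q$, $\Gamma$ and $E^\nu$. After rescaling on $S_2$, the squares of these residues are $\tau$-invariant. Hence $2K_X\sim0$. For even $I$, the pair therefore has index $I$, and $H\sim\Lambda$.

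At each $p_j$, use the local coordinates $\zeta=z/(x+y)$ and $\kappa=q/(x+y)^2$. For a function on $X$ near $p$, let $v_j$ be the coefficient of $\kappa\zeta$ in its expansion at $p_j$. By $\tau$-invariance on $Q$, these expansions have no linear term in $\zeta$. So $v_j$ kills $\mathfrak m_p^2$, and it is a tangent vector of $X$ at $p$. The function $\kappa\zeta$ is a local equation of $\bar D$, and all functions vanishing on $\bar D$ descend. Hence $v_1$ and $v_2$ are linearly independent.

A section of $\mathcal O_X(3\Lambda)$ restricts on $S_1$ to a rational function that is $\tau$-invariant on $Q$. It therefore has the form
$$\frac{c_3(x,y)+q\,(\alpha x+\beta y+\lambda z)}{(x+y)^3},$$
with $c_3$ a cubic form. Every term except $\lambda\kappa\zeta$ is even in $z$. So $v_1$ and $v_2$ both take the value $\lambda$ on this section. The nonzero tangent vector $v_1-v_2$ thus kills all sections, and $3H$ is not very ample.

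Examples 7.1 and 7.2 complete the proof of Theorem A. The next two examples have no boundary.

**Example 7.3: $I=2$ and $6K_X$ is not very ample.** Let $X$ be a general surface of type DE from [CFPR, §8]. It is stable of index two. By [CFPR, §§6, 8], one component of $\bar X$ is a double plane $S_1=\{w^2=\ell f_5\}$ with the following properties:

* $H=2K_X$ pulls back to $\mathcal O(1)$;
* the conductor is the reduced preimage of the line $\ell=0$;
* this line is bitangent to the quintic $f_5=0$, and the two points $p_1,p_2\in S_1$ over the points of tangency have the same image $p\in X$.

The branch curve is singular below $p_j$, so $\partial/\partial w$ is a tangent vector of $S_1$ at $p_j$. Let $v_j\in T_pX$ be its image. As in Example 7.2, $v_1$ and $v_2$ are linearly independent because $w$ vanishes on the conductor.

The space $H^0(S_1,3H)$ is spanned by $w$ and the cubic forms. So $v_1$ and $v_2$ are proportional on the sections of $3H$ vanishing at $p$. Hence $6K_X$ is not very ample.

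**Example 7.4: $I=3$ and $6K_X$ is not very ample.** A general hypersurface $X_{18}\subset\mathbb P(1,1,6,9)$ has $K_X=\mathcal O(1)$ and a single singular point, of type $\frac13(1,1)$. It is stable of index three. The map given by $|6K_X|$ factors through the double cover $X\to\mathbb P(1,1,6)$.

**Proof of Corollary C.** Theorem B applies in cases (1) and (2), and it gives (2) at once. In case (1) we have $\varepsilon_i>d_i\ge1$ for all $i$, so $3H$ is very ample. The surfaces of Examples 7.1 and 7.2, taken without boundary, show that both constants are optimal.

For (3), put $\mathcal F_n=\omega_X(\Delta)^{[n]}$. By [LR14, §3], $H^j(X,\mathcal F_n)=0$ for $j>0$ and $n\ge2$. Since $2H$ is free, we can choose $t_1,t_2\in H^0(2H)$ with no common zero on $C$. The Koszul complex of $s_0,t_1,t_2$ is locally split exact. Tensoring it with $\mathcal F_n$ gives an exact sequence
$$0\to\mathcal F_{n-5I}\to\mathcal F_{n-3I}^{\oplus2}\oplus\mathcal F_{n-4I}\to\mathcal F_{n-I}\oplus\mathcal F_{n-2I}^{\oplus2}\to\mathcal F_n\to0 .$$
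For $n\ge5I+2$, no term has higher cohomology, so the last map is onto on global sections. Hence no generator of degree $n$ is needed. ∎
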